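\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,esint,enumitem,hyperref}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\MM{\mathbb M^{m\times d}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Homogenization in the optimal range of exponents]{Homogenization of nonconvex unbounded integrals in the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogenization, $\Gamma$-convergence, unbounded integrals, $(p,q)$-growth, ru-usc}

\begin{document}
\begin{abstract}
We prove periodic homogenization by $\Gamma$-convergence for nonconvex unbounded integrals under $p$-coercivity with $p>d-1$, without quasiconvexity of the growth function. For $(p,q)$-growth the result holds as soon as $W^{1,p}$ embeds in $L^q$ in dimension $d-1$. A convex example, whose growth depends on the space variable, shows that this range cannot be enlarged.
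\end{abstract}
\maketitle

\section{Introduction}

Fix integers $m,d\ge1$, an exponent $p\in]1,\infty[$ and a nonempty bounded open Lipschitz set $\Omega\subset\RR^d$. We look for the $\Gamma$-limit, as $\eps\to0$, of the functionals
\[
I_\eps(u):=\int_\Omega W\left(\frac x\eps,\nabla u(x)\right)dx,\qquad u\in W^{1,p}(\Omega;\RR^m),
\]
where $W:\RR^d\times\MM\to[0,\infty]$ is a Borel function, $1$-periodic in $x$ and in general nonconvex in the matrix variable $\xi$.

When $W$ is comparable to $|\xi|^p$, the limit was found by Braides \cite{B} and M\"uller \cite{M}. Without such an upper bound, nothing controls the energy of the term $(u-v)\otimes\nabla\phi$ that appears when two maps are joined by a cut-off function $\phi$. In the vectorial case the usual remedy is $p$-coercivity with $p>d$, which makes this term uniformly small. It is used in \cite{M} for convex integrands and in \cite{AM} for nonconvex integrands with convex growth. It is also used by Anza Hafsa, Mandallena and Zorgati \cite{AMZ} for quasiconvex growth with convex effective domain, and by Duerinckx and Gloria \cite{DG} for convex growth that depends on $x$ and may be random.

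The results known for $p\le d$ require more of $W$. One may assume a doubling property and an upper growth exponent $q<dp/(d-p)$ \cite[Chap.~21]{BD}, or an isotropic doubling growth \cite{APS}, or a Lipschitz estimate in $\xi$ \cite{BCLP}. Ruf and Sch\"affner \cite{RS} reached $p>d-1$ for integrands that are convex and finite.

In this paper we improve the theorem of \cite{AMZ} in three ways. The condition $p>d$ is replaced by $p>d-1$, so that no restriction on $p\in]1,\infty[$ is left in the plane. The growth function is no longer required to be quasiconvex. If it is convex, it may depend on $x$, which also improves the periodic case of \cite{DG}. For $p\le d-1$ we obtain the same conclusion under $q$-growth from above with $\frac1p-\frac1q\le\frac1{d-1}$. We then show that, for $m\ge2$, the theorem is false for every other pair $(p,q)$, even for convex finite integrands. Our example needs a growth that depends on $x$; see Remark~\ref{limits}.

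Gaining one dimension by choosing cut-off functions that vary only on good hypersurfaces is an idea from \cite{BC,BS,RS,KRS}, where spheres are used. We use a Cartesian version, localized on a grid, which reaches the critical exponent and allows a map to be glued to its own translates. The radial upper semicontinuity device comes from \cite{AM,AMZ}, and the blow-up method from \cite{FM}. The use of Vitali coverings in place of mollification is inspired by \cite{BFM,AMZ}. Fibres are known to produce second gradient effects when their stiffness diverges as $\eps\to0$ \cite{PS}. In our example the integrand is fixed, and the obstruction is a corrector that is forced to be unbounded along a line.

\subsection*{Outline of the paper}
The assumptions and results are stated in Sect.~\ref{s:main}. Sect.~\ref{s:prel} contains the gluing lemma and a periodization lemma, from which the properties of the homogenized integrand follow in Sect.~\ref{s:H}. The lower bound is proved in Sect.~\ref{s:low}. The upper bound is proved in Sect.~\ref{s:up1} for growth independent of $x$, and in Sect.~\ref{s:up2} for convex growth. The homogenization theorem is deduced in Sect.~\ref{s:thm}, and the example is built in Sect.~\ref{s:ex}.

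\section{Main results}\label{s:main}

Let $q\in[p,\infty]$ and $r>0$. If $q<\infty$ we set $b(\xi):=(|\xi|/r)^q$. If $q=\infty$ we set $b(\xi):=0$ for $|\xi|\le r$ and $b(\xi):=\infty$ otherwise. Our condition on the exponents is
\begin{equation}\label{S}\tag{S}
p>d-1,\qquad\text{or}\qquad q<\infty\ \text{ and }\ (d-1)\left(\frac1p-\frac1q\right)\le1.
\end{equation}
It says exactly that $W^{1,p}$ embeds in $L^q$ on a cube of dimension $d-1$.

The growth of $W$ is described by a Borel function $G:\RR^d\times\MM\to[0,\infty]$, $1$-periodic in $x$, of one of the following two kinds:
\begin{enumerate}[label={\rm(G$_\arabic*$)}]
\item\label{G1} $G$ does not depend on $x$, and there is $C>0$ such that
\[
G(t\xi+(1-t)\zeta)\le C(1+G(\xi)+G(\zeta))\quad\text{for all }\xi,\zeta\in\MM,\ t\in]0,1[;
\]
\item\label{G2} $G(x,\cdot)$ is convex for every $x$.
\end{enumerate}
We assume that there are $\alpha,\beta,c>0$ and a $1$-periodic $a\in L^1_{\rm loc}(\RR^d;[1,\infty[)$ such that:
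\begin{enumerate}[label={\rm(H$_\arabic*$)}]
\item\label{H1} $\alpha G(x,\xi)\le W(x,\xi)\le\beta(a(x)+G(x,\xi))$ for all $x,\xi$;
\item\label{H2} $c|\xi|^p\le W(x,\xi)\le a(x)+b(\xi)$ for all $x,\xi$;
\item\label{H3} $W$ is periodically radially uniformly upper semicontinuous (ru-usc), that is, $\limsup_{t\to1^-}\Delta^a_W(t)\le0$, where
\[
\Delta^a_W(t):=\sup\left\{\frac{W(x,t\xi)-W(x,\xi)}{a(x)+W(x,\xi)}:W(x,\xi)<\infty\right\}.
\]
\end{enumerate}
These conditions persist when $a$ is increased, so using the same $a$ in all three is no restriction. For $q=\infty$, the upper bound in \ref{H2} only concerns matrices close to $0$.

Let $Y:=]0,1[^d$, and let $W^{1,p}_\#(kY;\RR^m)$ be the space of $k$-periodic maps in $W^{1,p}_{\rm loc}(\RR^d;\RR^m)$. We use the periodic and the Dirichlet (Braides--M\"uller) formulas
\begin{align*}
H(\xi)&:=\inf_{k\ge1}\inf\left\{\fint_{kY}W(x,\xi+\nabla\varphi)\,dx:\varphi\in W^{1,p}_\#(kY;\RR^m)\right\},\\
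H_0(\xi)&:=\inf_{k\ge1}\inf\left\{\fint_{kY}W(x,\xi+\nabla\varphi)\,dx:\varphi\in W^{1,p}_0(kY;\RR^m)\right\},
\end{align*}
where $k$ is an integer. For $L\in\{H,H_0\}$ we put $\wh L(\xi):=\liminf_{t\to1^-}L(t\xi)$. We write $I_-$ and $I_+$ for the $\Gamma$-$\liminf$ and $\Gamma$-$\limsup$ of $\{I_\eps\}_{\eps>0}$ on $W^{1,p}(\Omega;\RR^m)$ in the strong topology of $L^p(\Omega;\RR^m)$. All $\Gamma$-limits refer to this topology.

\begin{theorem}\label{main}
Assume \eqref{S}, \ref{H1}, \ref{H2}, \ref{H3}, and either \ref{G1} or \ref{G2}. Then $\{I_\eps\}_{\eps>0}$ $\Gamma$-converges to
\[
I_0(u):=\int_\Omega\wh H(\nabla u(x))\,dx.
\]
Under \ref{G1} one has $\wh H=\wh{H_0}$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $m\ge2$ and suppose that \eqref{S} fails. There is a finite integrand $W$, convex in $\xi$, that satisfies \ref{H1}, \ref{H2}, \ref{H3} and \ref{G2} for suitable constants and has the following property. For every $\Omega$ there is a quadratic polynomial $u$ with
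\[
I_-(u)>\int_\Omega H(\nabla u)\,dx.
\]
Moreover, along no sequence $\eps\to0$ does $I_\eps$ $\Gamma$-converge to a functional of the form $\int_\Omega f(\nabla u)\,dx$.
\end{theorem}

\begin{remark}\label{limits}
For $m\ge2$, the conclusion of Theorem~\ref{main} thus holds for all the integrands considered if and only if \eqref{S} holds. In particular, $p>d-1$ cannot be relaxed to $p\ge d-1$ when $d\ge3$, here or in the periodic case of \cite{RS}, without a further assumption. The example of Theorem~\ref{sharp} satisfies \ref{G2} and not \ref{G1}. We do not know whether \eqref{S} is necessary under \ref{G1} alone. Random integrands are not treated.
\end{remark}

Theorem~\ref{main} rests on two propositions, both stated under its assumptions. We set $\bar a:=\int_Ya$ and, for $t\in]0,1[$ and $\lambda\in[0,\infty]$,
\[
\omega(t):=1-t+\sup_{t\le s<1}\max\{0,\Delta_W^a(s)\},\qquad R_t(\lambda):=\lambda+\omega(t)(\bar a+\lambda).
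\]
By \ref{H3}, $\omega(t)\to0$ as $t\to1$.

\begin{proposition}\label{bounds}
Let $u\in W^{1,p}(\Omega;\RR^m)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $I_-(u)\ge\int_\Omega\wh H(\nabla u)\,dx$.
\item Under \ref{G1}, $I_+(u)\le\int_\Omega H_0(\nabla u)\,dx$.
\item Under \ref{G2}, $I_+(u)\le\int_\Omega H(\nabla u)\,dx$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{propH}
Let $\xi\in\MM$ and $t\in]0,1[$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For $L\in\{H,H_0\}$, $L(t\xi)\le R_t(\wh L(\xi))$ and $\wh L(\xi)=\lim_{s\to1^-}L(s\xi)$.
\item If $\xi_n\to\xi$, then $\limsup_nH(t\xi_n)\le R_t(H(\xi))$.
\item Under \ref{G1}, $\wh H=\wh{H_0}$.
\end{enumerate}
\end{proposition}

\subsection{Application to growth with convex effective domain}
The next statement was proved in \cite[Theorem~2.1]{AMZ} under the two additional assumptions that $p>d$ and that $G$ is $W^{1,p}$-quasiconvex.

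\begin{corollary}
Let $p>d-1$. Let $G$ satisfy \ref{G1} and be finite near $0$. If $W$ is periodically ru-usc, $W(x,\xi)\ge c|\xi|^p$ and $\alpha G(\xi)\le W(x,\xi)\le\beta(1+G(\xi))$, then $\{I_\eps\}_{\eps>0}$ $\Gamma$-converges to $\int_\Omega\wh{H_0}(\nabla u)\,dx$.
\end{corollary}

\begin{proof}
The function $G$ is finite at the vertices of a small cube centred at $0$. Iterating \ref{G1} shows that it is bounded on that cube. Hence \ref{H2} holds with $q=\infty$, and Theorem~\ref{main} applies.
\end{proof}

\section{Preliminaries}\label{s:prel}

The assumptions of Theorem~\ref{main} are in force until the end of Sect.~\ref{s:thm}. The following standard facts will be used freely.
\begin{itemize}
\item If $f\in L^1_{\rm loc}$ is periodic, then on bounded sets $f(\cdot/\eps)$ is equi-integrable and converges weakly in $L^1$ to the mean of $f$.
\item The mean of an integrable map with values in a convex subset of a finite-dimensional space lies in that subset. Applied to epigraphs, this gives Jensen's inequality for all convex functions with values in $[0,\infty]$.
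\item The strict sublevel sets of $H$ and $H_0$ are projections of Borel sets, hence universally measurable. So $H(\nabla u)$ and $H_0(\nabla u)$ are Lebesgue measurable.
\item $I_+$ is lower semicontinuous for $L^p$-convergence, and (see \cite{DM})
\begin{equation}\label{Iplus}
I_+(u)=\sup_{\eta>0}\limsup_{\eps\to0}\inf\{I_\eps(v):\|v-u\|_{L^p}<\eta\}.
\end{equation}
\end{itemize}

\subsection{Consequences of the assumptions}
By \ref{H1} and either \ref{G1} or \ref{G2}, there is $C_0$ such that every convex combination of at most $3^d+1$ matrices satisfies
\begin{equation}\label{K}
W\Big(x,\sum_i\lambda_i\xi_i\Big)\le C_0\Big(a(x)+\sum_iW(x,\xi_i)\Big).
\end{equation}
Since $W(x,0)\le a(x)$, it follows that $\omega$ is finite. By the definition of $\omega$,
\begin{equation}\label{ru}
W(x,s\xi)\le W(x,\xi)+\omega(t)(a(x)+W(x,\xi))\qquad\text{for }t\le s\le1.
\end{equation}

\begin{lemma}\label{inherit}
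Let $L\in\{H,H_0\}$. Then $L\le\bar a+b$, inequality \eqref{K} holds with $L,\bar a$ in place of $W,a$, and $L(s\xi)\le R_t(L(\xi))$ for $t\le s\le1$.
\end{lemma}

\begin{proof}
For the first claim take $\varphi=0$. For the second, extend test functions $\varphi_i$ for the $\xi_i$ periodically to a common cube $kY$, test with $\sum_i\lambda_i\varphi_i$, and integrate \eqref{K}. For the third, test with $s\varphi$ and integrate \eqref{ru}.
\end{proof}

\subsection{Gluing on a grid}
Set $\theta:=(d-1)(\frac1p-\frac1q)$. Condition \eqref{S} means that $\theta<1$, or $\theta=1$ and $q<\infty$. In this range the Gagliardo--Nirenberg inequality on a cube $\Sigma$ of dimension $d-1$ reads
\begin{equation}\label{GN}
\|w\|_{L^q(\Sigma)}\le C\|w\|_{W^{1,p}(\Sigma)}^\theta\|w\|_{L^p(\Sigma)}^{1-\theta};
\end{equation}
see \cite[Chap.~5]{AF}. For $d=1$, $\Sigma$ is a point and \eqref{GN} is trivial.

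Given a mesh $\delta>0$ and $z\in\ZZ^d$, let $Q_z:=\delta(z+Y)$ and $Q_z^k:=\delta(z+]-k,k+1[^d)$. On $\ZZ^d$, $|\cdot|$ denotes the maximum norm.

\begin{lemma}\label{cut}
Let $w\in W^{1,p}(Q_z^1;\RR^l)$, $A:=\delta^{-d/p}\|\nabla w\|_{L^p}$ and $B:=\delta^{-1-d/p}\|w\|_{L^p}$. There is a Lipschitz function $\phi:\RR^d\to[0,1]$, equal to $1$ on $Q_z$ and to $0$ outside $Q^1_z$, such that
\[
\delta^{-d/q}\big\||w|\,|\nabla\phi|\big\|_{L^q(Q_z^1)}\le C(A+B)^\theta B^{1-\theta},
\]
with $C$ depending only on $d,l,p,q$.
\end{lemma}

\begin{proof}
By scaling we may take $\delta=1$ and $z=0$. Let $\Sigma_{i,s}:=Q_0^1\cap\{x_i=s\}$. By the theorems of Fubini and Chebyshev, there are sets $J_i^-\subset]-1,0[$ and $J_i^+\subset]1,2[$, each of measure at least $\frac12$, such that for $s\in J_i^\pm$ we have $w\in W^{1,p}(\Sigma_{i,s})$ and
\[
\int_{\Sigma_{i,s}}|\nabla w|^p\le4A^p,\qquad\int_{\Sigma_{i,s}}|w|^p\le4B^p.
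\]
For these $s$, \eqref{GN} gives $\|w\|_{L^q(\Sigma_{i,s})}\le C(A+B)^\theta B^{1-\theta}$. Put
\[
\phi(x):=\prod_{i=1}^d\int_{-\infty}^{x_i}\left(\frac{\mathbf 1_{J_i^-}(s)}{|J_i^-|}-\frac{\mathbf 1_{J_i^+}(s)}{|J_i^+|}\right)ds.
\]
Then $|\partial_i\phi|\le2$, and $\partial_i\phi(x)=0$ for a.e.\ $x$ with $x_i\notin J_i^-\cup J_i^+$. The estimate follows.
\end{proof}

Suppose that a map $v_z\in W^{1,p}_{\rm loc}(\RR^d;\RR^m)$ is assigned to each cube $Q_z$. Define
\[
A_z:=\max\delta^{-d/p}\|\nabla v_{z'}-\nabla v_{z''}\|_{L^p(Q_z^2)},\qquad B_z:=\max\delta^{-1-d/p}\|v_{z'}-v_{z''}\|_{L^p(Q_z^2)},
\]
where the maxima are over $|z'-z|\le3$ and $|z''-z|\le3$.

\begin{lemma}\label{glue}
There is a Lipschitz partition of unity $\{\chi_z\}$, with $\chi_z=0$ outside $Q_z^1$, such that $V:=\sum_z\chi_zv_z$ and $E:=\sum_zv_z\otimes\nabla\chi_z$ have the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
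\item If $v_{z'}=v_z$ whenever $|z'-z|\le1$, then $V=v_z$ on $Q_z$.
\item $\delta^{-d/q}\|E\|_{L^q(Q_z)}\le C(A_z+B_z)^\theta B_z^{1-\theta}$.
\item For $t\in]0,1[$ and $M>0$ there are $\gamma_{t,M},C_{t,M}>0$, independent of $\delta$ and of the maps $v_z$, such that $A_z\le M$ and $B_z\le\gamma_{t,M}$ imply, for all $\eps>0$,
\[
\int_{Q_z}W\left(\frac x\eps,t\nabla V\right)dx\le C_{t,M}\int_{Q_z}\bigg(a\left(\frac x\eps\right)+\sum_{|z'-z|\le1}W\left(\frac x\eps,\nabla v_{z'}\right)\bigg)dx.
\]
The same holds with $H_0,\bar a$ in place of $W,a$.
\item If $\delta=1/N$ with $N$ an integer and $v_{z+Nj}(x+j)=v_z(x)+\xi j$ for all $z,j\in\ZZ^d$, then $V(x)-\xi x$ can be taken $1$-periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_z$ be given by Lemma~\ref{cut} for $w_z:=(v_{z'}-v_z)_{|z'-z|\le2}$. Set $S:=\sum_z\phi_z\ge1$ and $\chi_z:=\phi_z/S$. Property (i) is clear. In the situation of (iv) we have $w_{z+Nj}(x+j)=w_z(x)$, so we may choose $\phi_{z+Nj}(x+j)=\phi_z(x)$, which gives (iv).

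Next, $E=S^{-1}\sum_z(v_z-V)\otimes\nabla\phi_z$. On $Q_z^1$, $V$ is a convex combination of the $v_{z'}$ with $|z'-z|\le2$, so $|v_z-V|\le|w_z|$ there. Hence $|E|\le\sum_{|z'-z|\le1}|w_{z'}||\nabla\phi_{z'}|$ on $Q_z$, and (ii) follows from Lemma~\ref{cut}.

Finally, on $Q_z$,
\begin{equation}\label{comb}
t\nabla V=\sum_{|z'-z|\le1}t\chi_{z'}\nabla v_{z'}+(1-t)\,\frac{tE}{1-t}
\end{equation}
is a convex combination. By \eqref{K}, \ref{H2}, Lemma~\ref{inherit} and $a\ge1$, it suffices for (iii) to bound $\fint_{Q_z}b(\frac{tE}{1-t})$ in terms of $t$ and $M$. If $q<\infty$, this follows from (ii) with $\gamma_{t,M}=1$. If $q=\infty$, then $\theta<1$, and (ii) gives $|\frac{tE}{1-t}|\le r$ when $\gamma_{t,M}$ is small.
\end{proof}

We call $V$ the \emph{glued map}.

\begin{remark}\label{insert}
Let $Q$ be a cube and $N\ge7$. Fit the grid so that it divides $Q$ into $N^d$ cubes. Assign a map $v_{\rm in}$ to the grid cubes of $Q$ at distance at least $2\delta$ from $\partial Q$, and a map $v_{\rm out}$ to all other grid cubes. The glued map equals $v_{\rm out}$ near $\partial Q$ and outside $Q$. It equals $v_{\rm in}$ on the closed concentric cube $Q'$ of side $(N-6)\delta$, and $|Q\setminus Q'|\le6d|Q|/N$. We say that $v_{\rm in}$ has been \emph{inserted into $v_{\rm out}$ on $Q$}.
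\end{remark}

\subsection{Periodization}
Under \ref{G2} an affine map may have infinite energy, so it cannot serve as a boundary datum. We glue an almost affine map to its translates instead.

\begin{lemma}\label{per}
Let $D:=]-1,2[^d$, $f\in[0,\infty[$ and $\xi_n\in\MM$, and let $k_n\to\infty$ be integers. Let $u_n\in W^{1,p}(D;\RR^m)$ satisfy $\|u_n-\xi_nx\|_{L^p(D)}\to0$ and
\[
\limsup_n\int_QW(k_nx,\nabla u_n)\,dx\le f|Q|\quad\text{for every cube }Q\Subset D.
\]
Then $\limsup_nH(t\xi_n)\le R_t(f)$ for every $t\in]0,1[$.
\end{lemma}

\begin{proof}
Extend $u_n$ to $\RR^d$, and take $\delta=1/N$ with $N\ge7$. To each grid cube contained in $j+Y$, $j\in\ZZ^d$, assign the map $u_n(\cdot-j)+\xi_nj$. Let $V_n$ be the glued map, with $V_n-\xi_nx$ $1$-periodic. Rescaling by $k_n$ gives
\[
H(t\xi_n)\le\int_YW(k_nx,t\nabla V_n)\,dx.
\]
We have $V_n=u_n$ on the grid cubes of $Y$ that do not touch $\partial Y$. By \eqref{ru}, their contribution is at most $R_t(f)$ in the limit.

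The remaining grid cubes $Q_z\subset Y$ have total volume at most $2d/N$. For them, $A_z$ and $B_z$ only involve the values of $u_n$ on cubes of side $5\delta$ that are compactly contained in $D$. Hence $B_z\to0$ as $n\to\infty$. By coercivity, $A_z\le M$ for large $n$, with $M$ depending on $f$ but not on $N$. Since $k_n$ is an integer, translation by $j\in\ZZ^d$ leaves $W(k_n\cdot,\xi)$ unchanged. So Lemma~\ref{glue}(iii) gives
\[
\limsup_nH(t\xi_n)\le R_t(f)+\frac{2d}NC_{t,M}(\bar a+3^df).
\]
It remains to let $N\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{propH}}\label{s:H}

(i) For $s\in]t,1[$, Lemma~\ref{inherit} gives $L(t\xi)=L(\frac ts\,s\xi)\le R_t(L(s\xi))$. Take the lower limit as $s\to1$, and then the upper limit as $t\to1$.

For the other two items, suppose that $H(\xi)<\infty$. Let $\varphi\in W^{1,p}_\#(kY;\RR^m)$ have finite mean energy $f:=\fint_{kY}W(x,\xi+\nabla\varphi)\,dx$, and put $u_n(x):=\xi x+n^{-1}\varphi(nx)$.

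(ii) Apply Lemma~\ref{per} with $k_n=n$, and take the infimum over $\varphi$.

(iii) The map $\xi+\nabla\varphi$ takes its values a.e.\ in the set $\{G<\infty\}$, which is convex by \ref{G1}. Its mean is $\xi$, so
\begin{equation}\label{dom}
H(\xi)<\infty\ \Longrightarrow\ G(\xi)<\infty.
\end{equation}
Let $V_n$ be obtained by inserting $u_n$ into $\xi x$ on $Y$, with mesh $1/N$. Then $V_n-\xi x\in W_0^{1,p}(Y;\RR^m)$. As $n\to\infty$, $B_z\to0$, and $A_z$ is eventually bounded by a constant independent of $N$. We use \eqref{ru} on $Y'$, and Lemma~\ref{glue}(iii) with \ref{H1} and \eqref{dom} on $Y\setminus Y'$. This yields
\[
H_0(t\xi)\le\limsup_n\int_YW(nx,t\nabla V_n)\,dx\le R_t(f)+\frac CN,
\]
with $C$ independent of $N$. Thus $H_0(t\xi)\le R_t(H(\xi))$ for all $\xi$. Replacing $\xi$ by $t\xi$ and using (i), we get $\wh{H_0}\le\wh H$. The reverse inequality holds because $H\le H_0$.\hfill$\blacksquare$

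\section{Proof of Proposition~\ref{bounds}(i)}\label{s:low}

Let $\eps_j\to0$ and $u_j\to u$ in $L^p$, with $I_{\eps_j}(u_j)$ converging to a finite limit.

\subsection*{Step 1: Localization}
Along a subsequence, the measures $\mu_j:=W(x/\eps_j,\nabla u_j)\,dx$ converge weakly$^*$ on $\Omega$ to a finite measure $\mu$. Let $f$ be the density of its absolutely continuous part. Since $\lim_j\mu_j(\Omega)\ge\int_\Omega f$, it suffices to prove that $f\ge\wh H(\nabla u)$ a.e.

For a.e.\ $x_0\in\Omega$, with $\xi:=\nabla u(x_0)$, we have as $\rho\to0$ (see \cite{EG})
\begin{gather}
\big|\mu-f(x_0)\,dx\big|(B_\rho(x_0))=o(\rho^d),\label{leb}\\
\int_{B_\rho(x_0)}|u(x)-u(x_0)-\xi(x-x_0)|^p\,dx=o(\rho^{d+p}).\label{CZ}
\end{gather}

\subsection*{Step 2: Blow-up}
Fix such a point $x_0$, and choose $x_j\in\eps_j\ZZ^d$ with $x_j\to x_0$. For small $\rho>0$ let $k_{j,\rho}:=\lfloor\rho/\eps_j\rfloor$ and
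\[
u_{j,\rho}(x):=\frac{u_j(x_j+k_{j,\rho}\eps_jx)-u(x_0)}{k_{j,\rho}\eps_j},\qquad x\in D.
\]
By periodicity, $W(k_{j,\rho}x,\nabla u_{j,\rho}(x))$ is the density of $\mu_j$ at the point $x_j+k_{j,\rho}\eps_jx$. Let first $j\to\infty$ and then $\rho\to0$. By \eqref{CZ} and \eqref{leb}, $u_{j,\rho}\to\xi x$ in $L^p(D)$, and
\[
\int_D\zeta(x)W(k_{j,\rho}x,\nabla u_{j,\rho})\,dx\to f(x_0)\int_D\zeta\,dx\quad\text{for all }\zeta\in C_c(D).
\]
A diagonal argument over a countable dense family of functions $\zeta$ produces sequences that satisfy the assumptions of Lemma~\ref{per} with $\xi_n=\xi$ and $f=f(x_0)$. Therefore $H(t\xi)\le R_t(f(x_0))$, and we let $t\to1$.\hfill$\blacksquare$

\section{Proof of Proposition~\ref{bounds}(ii)}\label{s:up1}

Assume \ref{G1} and $\int_\Omega H_0(\nabla u)<\infty$. As $G$ is not quasiconvex, $G(\nabla u)$ need not be integrable, so $u$ itself is of no use as a competitor. Mollification is not available either, for lack of Jensen's inequality. We approximate $u$ by maps that are affine on countably many cubes.

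\subsection*{Step 1: Making a map affine on most of an open set}
\begin{lemma}\label{onestep}
Let $v\in W^{1,p}(\Omega;\RR^m)$, let $U\subset\Omega$ be open with $\int_UH_0(\nabla v)<\infty$, and let $t\in]0,1[$ and $\gamma>0$. There are a finite union $K\subset U$ of disjoint closed cubes and a map $v'\in W^{1,p}(\Omega;\RR^m)$, affine on each of these cubes and equal to $v$ outside $U$, such that
\[
\|v'-v\|_{W^{1,p}}\le\gamma,\qquad\int_KH_0(\nabla v')\le\int_UH_0(\nabla v)+\gamma,\qquad\int_{U\setminus K}\big(1+H_0(t\nabla v')\big)\le\gamma.
\]
\end{lemma}

\begin{proof}
Extend $v$ to $\RR^d$ and fix $N\ge7$. Almost every $x_0\in U$ is a Lebesgue point of $H_0(\nabla v)$ and an $L^p$-Lebesgue point of $\nabla v$ at which $v$ satisfies \eqref{CZ}. Let $\ell$ be the tangent affine map of $v$ at such a point, and $\xi:=\nabla v(x_0)$. Let $Q\subset U$ be the closed cube of centre $x_0$ and side $\rho$. Let $v_Q$ be obtained by inserting $\ell$ into $v$ on $Q$, with mesh $\rho/N$.

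As $\rho\to0$, we have $A_z,B_z\to0$ for all the grid cubes of $Q$. By Lemma~\ref{glue}(ii) and $q\ge p$, it follows that $\|v_Q-v\|^p_{W^{1,p}(Q)}=o(\rho^d)$. By Lemma~\ref{glue}(iii) with $M=1$, for small $\rho$,
\[
\int_{Q\setminus Q'}H_0(t\nabla v_Q)\le C_{t,1}\int_{Q\setminus Q'}\big(\bar a+3^dH_0(\xi)+3^dH_0(\nabla v)\big).
\]
As $x_0$ is a Lebesgue point of $H_0(\nabla v)$, for all sufficiently small $\rho$ we get
\begin{gather*}
\|v_Q-v\|^p_{W^{1,p}(Q)}\le\gamma^p\frac{|Q|}{|\Omega|},\qquad\int_{Q'}H_0(\nabla v_Q)\le\int_QH_0(\nabla v)+\gamma\frac{|Q|}{|\Omega|},\\
\int_{Q\setminus Q'}\big(1+H_0(t\nabla v_Q)\big)\le\frac{C_t}N\int_Q\big(1+H_0(\nabla v)\big),
\end{gather*}
where $C_t$ depends neither on $N$ nor on $x_0$.

Choose $N$ so that $\frac{C_t}N\int_U(1+H_0(\nabla v))\le\gamma/2$. By Lemma~\ref{inherit}, $H_0(t\nabla v)$ is integrable on $U$. So Vitali's covering theorem gives finitely many disjoint cubes $Q$ as above such that the integral of $1+H_0(t\nabla v)$ over the rest of $U$ is at most $\gamma/2$. Let $v':=v_Q$ on each of them and $v':=v$ elsewhere, and let $K$ be the union of the cubes $Q'$.
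\end{proof}

\subsection*{Step 2: Iteration}
Fix $t\in]0,1[$ and $\gamma>0$. Put $t_k:=t^{2^{-k}}$, $T_0:=1$ and $T_k:=t_1\cdots t_k$, so that $T_k$ decreases to $t$. Start from $v_0:=u$ and $U_0:=\Omega$. For $k\ge1$, apply Lemma~\ref{onestep} to $(v_{k-1},U_{k-1},t_k,2^{-k}\gamma)$. Call the result $(v'_k,K_k)$, and set
\[
v_k:=t_kv'_k,\qquad U_k:=U_{k-1}\setminus K_k.
\]
Then $\int_{U_k}(1+H_0(\nabla v_k))\le2^{-k}\gamma$. Hence the construction can be continued, and the sets $K_k$ cover almost all of $\Omega$. Moreover,
\[
\sum_{k\ge1}\int_{K_k}H_0(\nabla v_k')\le\int_\Omega H_0(\nabla u)+2\gamma.
\]
Since $\|v_k/T_k-v_{k-1}/T_{k-1}\|_{W^{1,p}}\le2^{-k}\gamma/t$, the sequence $v_k$ converges in $W^{1,p}$ to a map $v$ with $\|v-tu\|_{W^{1,p}}\le\gamma$. On $K_k$ we have $v=(t/T_{k-1})v_k'$, and $t/T_{k-1}\in[t,1]$. Thus $v$ is affine on each of countably many disjoint closed cubes that fill $\Omega$ up to a null set. By Lemma~\ref{inherit},
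\[
\int_\Omega H_0(\nabla v)\le(1+\omega(t))\left(\int_\Omega H_0(\nabla u)+2\gamma\right)+\omega(t)\bar a|\Omega|.
\]
We may let $t\to1$ and $\gamma\to0$. As $I_+$ is lower semicontinuous, it remains to prove that $I_+(v)\le\int_\Omega H_0(\nabla v)$ for such a map $v$.

\subsection*{Step 3: Recovery sequence}
Let $P_i=x_i+\rho_i\overline Y$ be the cubes and $\xi_i$ the gradient of $v$ on $P_i$. By \eqref{dom}, $G(\xi_i)<\infty$. Fix $\eta>0$, and choose $\varphi_i\in W_0^{1,p}(k_iY;\RR^m)$ with
\[
\fint_{k_iY}W(x,\xi_i+\nabla\varphi_i)\,dx\le H_0(\xi_i)+\eta=:f_i.
\]
Note that $\sum_if_i|P_i|<\infty$. Let $\psi_i(x):=\frac{\rho_i}{k_i}\varphi_i\big(\frac{k_i}{\rho_i}(x-x_i)\big)$ on $P_i$ and $\psi_i:=0$ elsewhere. Since $G$ does not depend on $x$,
\[
\alpha\int_{P_i}G(\xi_i+\nabla\psi_i)\le f_i|P_i|,\qquad c\int_{P_i}|\xi_i+\nabla\psi_i|^p\le f_i|P_i|.
\]
In particular $\sum_i\psi_i$ converges in $W_0^{1,p}(\Omega;\RR^m)$, and $v^l:=v+\sum_{i>l}\psi_i$ tends to $v$ as $l\to\infty$.

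For $i\le l$, extend $\varphi_i$ periodically, and add $\eps\varphi_i(x/\eps)$ to $v^l$ on those cells $\eps k_i(j+Y)$, $j\in\ZZ^d$, that are contained in $P_i$. The resulting maps tend to $v^l$ in $L^p$ as $\eps\to0$. The uncovered part of $P_i$ has vanishing measure, and the energy density there is at most $\beta(a(x/\eps)+G(\xi_i))$. Using \ref{H1} also on the cubes $P_i$ with $i>l$, we obtain
\[
I_+(v^l)\le\sum_{i\le l}f_i|P_i|+\beta\sum_{i>l}\left(\bar a+\frac{f_i}\alpha\right)|P_i|.
\]
Let $l\to\infty$ and then $\eta\to0$.\hfill$\blacksquare$

\section{Proof of Proposition~\ref{bounds}(iii)}\label{s:up2}

\subsection*{Step 1: Smooth maps}
We first prove the inequality for $u\in C^2(\RR^d;\RR^m)$ with $\Lambda:=\sup_\Omega H(\nabla u)<\infty$. Fix $t\in]0,1[$, $N\ge7$ and $h\in]0,1[$. Let $P_j:=h(j+Y)$ for $j\in\ZZ^d$.

For each $P_j$ at distance at most $h$ from $\Omega$ in the maximum norm, pick $x_j\in\Omega$ with $|x_j-hj|\le Ch$. If $P_j$ meets $\Omega$, take $x_j\in P_j\cap\Omega$ with
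\[
H(\nabla u(x_j))\le\fint_{P_j\cap\Omega}H(\nabla u).
\]
Let $\ell_j$ be the tangent affine map of $u$ at $x_j$. Let $\varphi_j$ be a periodic test function for $\nabla u(x_j)$ with mean energy at most $H(\nabla u(x_j))+h$. On the grid of mesh $\delta=h/N$, assign $\ell_j+\eps\varphi_j(\cdot/\eps)$ to the cubes contained in such a $P_j$, and $0$ to all other cubes. Let $V_\eps$ be the glued map.

Within distance $Ch$ of $x_j$ we have $|\ell_j-u|\le Ch^2$. So $\limsup_\eps\|V_\eps-u\|_{L^p(\Omega)}\le Ch^2$, and the grid cubes that meet $\Omega$ satisfy
\[
\limsup_{\eps\to0}B_z\le CNh,\qquad\limsup_{\eps\to0}A_z<M.
\]
Here $M$ is given by coercivity; it depends on $\Lambda$ but not on $N$ or $h$. When $h$ is small enough in terms of $t$ and $N$, Lemma~\ref{glue}(iii) therefore applies for small $\eps$. We use it on the grid cubes that meet $\Omega$ and touch some $\partial P_j$, whose total volume is at most $C/N$. On the other cubes we use Lemma~\ref{glue}(i) and \eqref{ru}. This gives
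\[
\limsup_{\eps\to0}I_\eps(tV_\eps)\le\int_\Omega R_t\big(H(\nabla u)+h\big)\,dx+\frac CNC_{t,M}\big(\bar a+3^d(\Lambda+1)\big).
\]
Choosing successively $t$ close to $1$, $N$ large and $h$ small, we conclude by \eqref{Iplus}.

\subsection*{Step 2: Approximation}
Assume \ref{G2} and $\int_\Omega H(\nabla u)<\infty$. Let $\overline G$ be defined by the same formula as $H$, with $G$ in place of $W$. Any two test functions have a common period, so $\overline G$ is convex. Moreover
\[
\alpha\overline G\le H\le\beta(\bar a+\overline G).
\]
Hence $g:=\overline G(\nabla u)\mathbf 1_\Omega\in L^1(\RR^d)$. Extend $u$ to $W^{1,p}(\RR^d;\RR^m)$ and fix $t\in]0,1[$. We regularize $u$ near the boundary by inward translations; compare \cite{KRS}.

Let $\mathcal Z$ be the finite set of those $z$ for which $\overline{Q_z^1}$ meets $\overline\Omega$. As $\Omega$ is Lipschitz, we can fix the mesh $\delta$, a number $\kappa>0$ and unit vectors $e_z$, $z\in\mathcal Z$, such that for all small $s>0$
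\[
B_{2\kappa s}(x+se_z)\subset\Omega\qquad\text{for }x\in\overline\Omega\cap\overline{Q_z^2},\ z\in\mathcal Z.
\]
Put $e_z:=0$ for $z\notin\mathcal Z$. Let $\varrho_\sigma$ be a standard mollifier supported in $B_\sigma$. Let $V_s$ and $E_s$ be given by Lemma~\ref{glue} for the smooth maps $v_z:=(u*\varrho_{\kappa s})(\cdot+se_z)$. As $s\to0$, each $A_z$ and $B_z$ tends to $0$. So, on bounded sets, $E_s\to0$ in $L^q$ and $V_s\to u$ in $W^{1,p}$.

For small $s$, only the $\chi_z$ with $z\in\mathcal Z$ are nonzero on $\Omega_s:=\{\dist(\cdot,\Omega)<\kappa s\}$. For $x\in\Omega_s\cap Q_z^1$, the ball $B_{\kappa s}(x+se_z)$ lies in $\Omega$. By \eqref{comb}, Jensen's inequality and Lemma~\ref{inherit}, a.e.\ in $\Omega_s$,
\[
\overline G(t\nabla V_s)\le g_s:=\sum_{z\in\mathcal Z}(g*\varrho_{\kappa s})(\cdot+se_z)+\frac1\alpha\left(\bar a+b\left(\frac{tE_s}{1-t}\right)\right).
\]
For each small $s$ the function $g_s$ is essentially bounded on $\Omega_s$, and $g_s$ converges in $L^1(\Omega)$ as $s\to0$. Choose $\sigma\in]0,\kappa s[$ so small that
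\[
\|V_s*\varrho_\sigma-V_s\|_{W^{1,p}(\Omega)}+\|g_s*\varrho_\sigma-g_s\|_{L^1(\Omega)}\le s.
\]
The smooth maps $u_s:=tV_s*\varrho_\sigma$ converge to $tu$ in $W^{1,p}(\Omega;\RR^m)$, and $\overline G(\nabla u_s)\le g_s*\varrho_\sigma$ in $\Omega$. Consequently
\[
H(t\nabla u_s)\le R_t\big(\beta(\bar a+g_s*\varrho_\sigma)\big)\quad\text{in }\Omega.
\]
The right-hand side is bounded for each $s$, and converges in $L^1(\Omega)$ as $s\to0$.

\subsection*{Step 3: Passage to the limit}
Step 1 applies to $tu_s$. Take a sequence $s\to0$ along which $\nabla u_s$ and the majorants above converge a.e. Fatou's lemma and Proposition~\ref{propH}(ii) give
\[
I_+(t^2u)\le\liminf_{s}\int_\Omega H(t\nabla u_s)\le\int_\Omega R_t\big(H(t\nabla u)\big)\le\int_\Omega R_t\big(R_t(H(\nabla u))\big).
\]
We let $t\to1$ and use the lower semicontinuity of $I_+$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{main}}\label{s:thm}

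Let $L:=H_0$ under \ref{G1} and $L:=H$ under \ref{G2}. In both cases $\wh L=\wh H$, by Proposition~\ref{propH}(iii). The inequality $I_-\ge I_0$ is Proposition~\ref{bounds}(i). If $I_0(u)<\infty$, then Proposition~\ref{bounds}(ii)--(iii) and Proposition~\ref{propH}(i) give
\[
I_+(u)\le\liminf_{t\to1}I_+(tu)\le\liminf_{t\to1}\int_\Omega L(t\nabla u)\le\lim_{t\to1}\int_\Omega R_t\big(\wh H(\nabla u)\big)=I_0(u).
\]
Hence $I_-=I_+=I_0$.\hfill$\blacksquare$

\section{An example: proof of Theorem~\ref{sharp}}\label{s:ex}

Suppose that \eqref{S} fails. Then $n:=d-1\ge p>1$, so $n\ge2$. Write $x=(y,x_d)$ with $y\in\RR^n$. We build a corrector that depends only on $y$ and is unbounded at $y=0$. The energy will force a competitor to follow, on each cross-section, a multiple of this corrector. It will also forbid that multiple to vary with $x_d$.

\subsection*{Step 1: Parameters}
We choose a convex increasing function $F$, exponents $1<\ell<s$, and numbers $h_j>0$ for $j\ge0$.
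\begin{itemize}
\item If $q<\infty$, then $p<n$ and $q>\frac{np}{n-p}$. Take $F(\tau):=\tau$, $s:=q$, $\ell\in]\frac{np}{n-p},q[$, and $h_j:=4^{\gamma j}$ with $\frac n\ell<\gamma<\frac np-1$.
\item If $q=\infty$, take $F(\tau):=e^\tau$, $\ell:=5$, $s:=5n$, and $h_j:=(j+1)^{-3/4}$.
\end{itemize}
Put
\[
\Psi(\tau):=F(\tau^\ell),\qquad r_j:=4^{-j-1},\qquad X_j:=\sum_{i<j}h_i,\qquad\eta_j:=\frac{r_j^{1-n/s}}{h_j}.
\]
In the first case $X_j$ is of order $4^{\gamma j}$, and in the second of order $j^{1/4}$. In both cases $h_0=1$, the ratios $h_{j+1}/h_j$ are bounded above and away from $0$, $X_j\to\infty$, and
\begin{equation}\label{par}
\sum_j\big(h_j^pr_j^{n-p}+X_j^pr_j^n\big)<\infty,\qquad\sum_j\eta_j<\infty,\qquad r_j^n\Psi(\kappa X_j)\to\infty\ \text{ for all }\kappa>0.
\end{equation}

\subsection*{Step 2: The corrector}
Let $f_j:=(1,0)$ for even $j$ and $f_j:=(0,1)$ for odd $j$. Define a staircase in $\RR^2$ by $P_0:=0$ and $P_{j+1}:=P_j+h_jf_j$. Let
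\[
\sigma(\tau):=\min\{1,\max\{0,\tau+\tfrac12\}\},\qquad\sigma_j(y):=\sigma\big((-1)^jy_1/|y|\big),
\]
so that $\sigma_{j+1}=1-\sigma_j$. Let $\vartheta(\tau):=\max\{0,2-4\tau\}$. On $Z:=]-\frac12,\frac12[^n$ define $\Phi(y):=\sigma(4y_1)P_1$ for $|y|>r_0$, and
\[
\Phi(y):=\sigma_j(y)P_{j+1}+(1-\sigma_j(y))\Big(P_j+\vartheta\big(|y|/r_j\big)(P_{j+2}-P_j)\Big)\qquad\text{for }r_{j+1}<|y|\le r_j.
\]
These expressions agree on the spheres $|y|=r_j$. On the $j$th annulus, $|\Phi|\le X_{j+2}$ and $|\nabla\Phi|\le Ch_j/r_j$. Since $n\ge2$, almost every line parallel to an axis avoids $0$, so $\Phi\in W^{1,p}(Z;\RR^2)$ by \eqref{par}. The map $\Phi(y)-(y_1,0)$ takes the same values on opposite faces of $Z$. We extend $\Phi$ to $\RR^n$ so that this map is $1$-periodic, and we fix a periodic Borel representative of $\nabla\Phi$.

\begin{lemma}\label{rigid}
Let $v\in W^{1,p}(Z;\RR^2)$ satisfy $\int_Z\Psi(\kappa|v|)\,dy<\infty$ for some $\kappa>0$. Then
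\[
\left|\int_Z\partial_1v^1\,dy\right|\le C\big\|\dist(\nabla v,\RR\nabla\Phi)\big\|_{L^s(Z)},
\]
with $C$ independent of $v$ and $\kappa$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ denote the norm on the right, which we may assume finite. Define
\begin{gather*}
\mathcal C_j:=\{(-1)^jy_1<-|y|/2\},\qquad S_j:=\{r_j/2<|y|<r_j\},\qquad N_j:=S_j\cap\mathcal C_j,\\
D_j^1:=S_j\cup\big(\mathcal C_{j+1}\cap\{r_{j+1}/2<|y|<r_j\}\big),\qquad D_j^2:=\mathcal C_j\cap\{r_{j+2}/2<|y|<r_j\}.
\end{gather*}
We have $\sigma_j=0$ on $\mathcal C_j$ and $\sigma_j=1$ on $\mathcal C_{j+1}$. So, for $k=1,2$, the map $\Phi$ sends $D_j^k$ into the segment $[P_j,P_{j+k}]$. Also $D_j^k\supset N_j\cup N_{j+k}$ and $D_j^k=(-4)^{-j}D_0^k$. Each $D_0^k$ is a connected Lipschitz domain or the union of two such domains that overlap.

If $\nu\in\RR^2$ is orthogonal to $P_{j+k}-P_j$, then $\nu\cdot\Phi$ is constant on $D_j^k$. Hence $|\nabla(\nu\cdot v)|\le|\nu|\dist(\nabla v,\RR\nabla\Phi)$ there. With $m_j:=\fint_{N_j}v$, the inequalities of Poincar\'e and H\"older give
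\begin{equation}\label{bar}
|\nu\cdot(m_{j+k}-m_j)|\le C|\nu|\,r_j^{1-n/s}\mathcal E=C|\nu|h_j\eta_j\mathcal E.
\end{equation}
Let $\lambda_j:=h_j^{-1}f_j\cdot(m_{j+1}-m_j)$. Taking $k=1$ and $\nu=f_{j+1}$ in \eqref{bar}, we find
\begin{equation}\label{step}
|m_{j+1}-m_j-\lambda_jh_jf_j|\le Ch_j\eta_j\mathcal E.
\end{equation}
Now take $k=2$ and $\nu=f_j/h_j-f_{j+1}/h_{j+1}$, which is orthogonal to $P_{j+2}-P_j$. By \eqref{step} for $j$ and $j+1$, the number $\nu\cdot(m_{j+2}-m_j)$ differs from $\lambda_j-\lambda_{j+1}$ by at most $C\eta_j\mathcal E$. So \eqref{bar} gives
\[
|\lambda_{j+1}-\lambda_j|\le C\eta_j\mathcal E.
\]
By \eqref{par}, $\lambda_j$ has a limit $\lambda$, and $|\lambda-\lambda_0|\le C\mathcal E$.

Summing \eqref{step} and using $X_j\to\infty$, we see that $(1,1)\cdot m_j/X_j\to\lambda$. If $\lambda\ne0$, then $|m_j|\ge|\lambda|X_j/2$ for large $j$, and Jensen's inequality gives
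\[
\int_{N_j}\Psi(\kappa|v|)\,dy\ge|N_j|\,\Psi(\kappa|\lambda|X_j/2)\to\infty.
\]
This contradicts the assumption. Thus $\lambda=0$, and $|m_1^1-m_0^1|=|\lambda_0|\le C\mathcal E$.

Finally, $\Phi$ is constant on each of the connected sets
\begin{gather*}
\{y\in Z:y_1<-\tfrac14\}\cup\big(\mathcal C_0\cap\{r_0/2<|y|<\tfrac12\}\big)\supset N_0,\\
\{y\in Z:y_1>\tfrac14\}\cup\big(\mathcal C_1\cap\{r_1/2<|y|<\tfrac12\}\big)\supset N_1.
\end{gather*}
On these sets $|\nabla v|=\dist(\nabla v,\RR\nabla\Phi)$. By the Poincar\'e and trace inequalities, the means of $v$ on the faces $y_1=-\frac12$ and $y_1=\frac12$ differ from $m_0$ and $m_1$, respectively, by at most $C\mathcal E$. The integral $\int_Z\partial_1v^1$ is the difference of the means of $v^1$ on these two faces, and the lemma follows.
\end{proof}

\subsection*{Step 3: The integrand}
For $\xi\in\MM$, let $\xi'$ be its upper left $2\times n$ block and $\xi_d$ its last column. Set
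\[
\mathrm e(y,\xi):=\dist(\xi',\RR\nabla\Phi(y)),\qquad W(x,\xi):=|\xi|^p+F\big(\mathrm e(y,\xi)^s\big)+\Psi(|\xi_d|).
\]
Since $\mathrm e(y,\cdot)$ is a seminorm bounded by $|\cdot|$, $W$ is finite and convex in $\xi$, and it satisfies \ref{H2}. Convexity gives $W(x,t\xi)-W(x,\xi)\le(1-t)W(x,0)$, hence \ref{H3}. Conditions \ref{H1} and \ref{G2} hold with $G=W$.

For $\Lambda\ge1$ let $u(x):=\Lambda x_1x_d\,e_1$. Its gradient has the form $\xi=\lambda\,e_1\otimes e_1+\mu\,e_1\otimes e_d$, with $|\lambda|,|\mu|\le C\Lambda$ in $\Omega$. Test $H(\xi)$ with the map whose first two components are $\lambda(\Phi(y)-(y_1,0))$ and whose other components vanish. The term $\mathrm e$ is then zero, and we get
\begin{equation}\label{above}
\int_\Omega H(\nabla u)\,dx\le C\big(\Lambda^p+F((C\Lambda)^\ell)\big).
\end{equation}
Here and below the constants may depend on $\Omega$, but not on $\Lambda$.

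\subsection*{Step 4: Lower bound for $I_-(u)$}
Let $u_\eps\to u$ in $L^p$ with bounded energy, along a sequence $\eps\to0$. Then $\nabla u_\eps\rightharpoonup\nabla u$ in $L^p$. Put $\mathrm e_\eps(x):=\mathrm e(y/\eps,\nabla u_\eps(x))$. Fix a cube $Q\times J\Subset\Omega$ with $Q\subset\RR^n$, and let $J_-$ and $J_+$ be the two halves of the interval $J$. Let $Q_\eps$ be the union of the cells $\eps(k+Z)$, $k\in\ZZ^n$, contained in $Q$.

For such a cell and for a.e.\ $(\tau_-,\tau_+)\in J_-\times J_+$, let $v\in W^{1,p}(Z;\RR^2)$ consist of the first two components of
\[
y\mapsto\eps^{-1}\big(u_\eps(\eps(k+y),\tau_+)-u_\eps(\eps(k+y),\tau_-)\big).
\]
By Jensen's inequality,
\[
\int_Z\Psi\left(\frac{\eps|v|}{\tau_+-\tau_-}\right)dy\le\int_Z\fint_{\tau_-}^{\tau_+}\Psi\big(|\partial_du_\eps(\eps(k+y),\tau)|\big)\,d\tau\,dy<\infty,
\]
so Lemma~\ref{rigid} applies to $v$. Moreover,
\[
\dist(\nabla v(y),\RR\nabla\Phi(y))\le\mathrm e_\eps(\eps(k+y),\tau_+)+\mathrm e_\eps(\eps(k+y),\tau_-).
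\]
We multiply the inequality of the lemma by $\eps^n$, sum over the cells, integrate in $\tau_\pm$ and use H\"older's inequality. The result is
\[
\left|\int_{Q_\eps\times J_+}\partial_1u_\eps^1\,dx-\int_{Q_\eps\times J_-}\partial_1u_\eps^1\,dx\right|\le C\left(\fint_{Q\times J}\mathrm e_\eps^s\,dx\right)^{1/s}.
\]
As $\partial_1u^1=\Lambda x_d$, the left-hand side tends to $\Lambda|Q||J|^2/4$. Jensen's inequality for $F$ now gives
\[
I_-(u)\ge c_1F\big((c_1\Lambda)^s\big)
\]
for some $c_1>0$. Since $s>\ell$ and $s>p$, this exceeds the bound \eqref{above} when $\Lambda$ is large. This proves the first assertion of Theorem~\ref{sharp}.

Suppose finally that $I_\eps$ $\Gamma$-converges to $\int_\Omega f(\nabla\,\cdot)\,dx$ along some sequence. Testing with the maps $\xi x+\eps\varphi(x/\eps)$, $\varphi\in W^{1,p}_\#(kY;\RR^m)$, shows that $f\le H$. Then $I_-(u)\le\int_\Omega f(\nabla u)\le\int_\Omega H(\nabla u)$, contrary to what has just been proved.\hfill$\blacksquare$

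\begin{thebibliography}{99}
\bibitem{AF} R.~A. Adams and J.~J.~F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.
\bibitem{AM} O. Anza Hafsa and J.-P. Mandallena, Homogenization of nonconvex integrals with convex growth, \emph{J. Math. Pures Appl.} 96 (2011), 167--189.
\bibitem{AMZ} O. Anza Hafsa, J.-P. Mandallena and H. Zorgati, Homogenization of unbounded integrals with quasiconvex growth, arXiv:1307.1852.
\bibitem{APS} D. Aruta, F. Prinari and F. Solombrino, Stochastic homogenization of nonconvex unbounded integral functionals with generalized Orlicz growth, arXiv:2603.29465.
\bibitem{BS} P. Bella and M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, \emph{Comm. Pure Appl. Math.} 74 (2021), 453--477.
\bibitem{BFM} G. Bouchitt\'e, I. Fonseca and L. Mascarenhas, A global method for relaxation, \emph{Arch. Rational Mech. Anal.} 145 (1998), 51--98.
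\bibitem{B} A. Braides, Homogenization of some almost periodic coercive functional, \emph{Rend. Accad. Naz. Sci. XL} 9 (1985), 313--321.
\bibitem{BD} A. Braides and A. Defranceschi, \emph{Homogenization of Multiple Integrals}, Oxford University Press, 1998.
\bibitem{BC} M. Briane and J. Casado-D\'iaz, A new div-curl result. Applications to the homogenization of elliptic systems and to the weak continuity of the Jacobian, \emph{J. Differential Equations} 260 (2016), 5678--5725.
\bibitem{BCLP} M. Briane, J. Casado-D\'iaz, M. Luna-Laynez and A. Pallares-Mart\'in, Homogenization of equi-coercive nonlinear energies defined on vector-valued functions, with non-uniformly bounded coefficients, arXiv:1609.05671.
\bibitem{DM} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.
\bibitem{DG} M. Duerinckx and A. Gloria, Stochastic homogenization of nonconvex unbounded integral functionals with convex growth, \emph{Arch. Ration. Mech. Anal.} 221 (2016), 1511--1584.
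\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.
\bibitem{FM} I. Fonseca and S. M\"uller, Quasi-convex integrands and lower semicontinuity in $L^1$, \emph{SIAM J. Math. Anal.} 23 (1992), 1081--1098.
\bibitem{KRS} L. Koch, M. Ruf and M. Sch\"affner, On the Lavrentiev gap for convex, vectorial integral functionals, arXiv:2305.19934.
\bibitem{M} S. M\"uller, Homogenization of nonconvex integral functionals and cellular elastic materials, \emph{Arch. Rational Mech. Anal.} 99 (1987), 189--212.
\bibitem{PS} C. Pideri and P. Seppecher, A second gradient material resulting from the homogenization of an heterogeneous linear elastic medium, \emph{Continuum Mech. Thermodyn.} 9 (1997), 241--257.
\bibitem{RS} M. Ruf and M. Sch\"affner, New homogenization results for convex integral functionals and their Euler--Lagrange equations, arXiv:2303.15337.
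\end{thebibliography}

\end{document}
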